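\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{exm}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{^{\top}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\WL}{\mathrm{WL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
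\DeclareMathOperator{\ran}{range}

\begin{document}

\title{Individual Welfare Analysis with One Instrument or None: Nonparametric Utility, Endogenous Prices, and Confidence Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the welfare loss of an individual consumer when all $K$ prices are endogenous and both the utility function and the distribution of tastes are nonparametric. Tastes enter as in the random quasilinear model, extended to allow income effects, and are the sum of a market shock and an idiosyncratic shock. We derive the sharp identified set from data on three consumers per market. For $K\geq2$, a generic demand system with income effects is identified without any instrument. Under quasilinear utility with no additive decomposition, an instrument that shifts the mean of any one price identifies the entire system. For an arbitrary system, one binary instrument in general position suffices unless demand is affine along a plane. Inverting two independence tests gives welfare bounds that are valid in finite samples, simultaneously over individuals and price changes. Under our rank condition, the bounds are consistent over compact nonparametric classes. With four consumers per market, they shrink at the root-$n$ rate in smooth parametric classes.
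\end{abstract}

\section{Introduction}

A price increase harms different consumers by different amounts. To measure the loss of a given consumer, one needs her own demand function, and the prices in the data usually respond to the same unobserved tastes that determine her purchases. Feng and Lee (2024) obtain confidence bounds on this loss in the random quasilinear model of Brown and Calsamiglia (2007). They specify utility up to a finite-dimensional parameter and invert the independence test of Chatterjee (2021), good by good, against an exogenous variable. This paper asks what can be learned if the utility function is unknown, income effects are present, and instruments are scarce.

We consider $K$ goods and a num\'eraire. Each consumer has a $K$-dimensional taste shock, which is the sum of a market component and an idiosyncratic component. Prices may depend on the market component in any way. The researcher observes the purchases and incomes of at least three consumers in each market. Our main result is the sharp identified set for individual demand and welfare. It is finite-dimensional, and a rank condition tells us when it reduces to a point. There are three consequences.
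\begin{itemize}
\item[i)] For $K\geq2$, a generic demand system is identified with \emph{no instrument}. Prices need not even be observed. The linear expenditure system is an example, and it is identified among all demand systems in the model.
\item[ii)] Under quasilinear utility, the rank condition fails exactly when there is an additively separable group of composite goods, possibly all goods, whose mean prices the instrument does not move. If utility has no additive decomposition, an instrument for \emph{one} price identifies the welfare effects of changes in \emph{all} prices.
\item[iii)] For any demand system, one binary instrument in general position suffices unless demand is affine along a plane of price changes. For $K\geq2$, a full set of $K$ such instruments can be needed only if demand is affine in all prices.
\end{itemize}

The argument has two parts. First, the market shock cancels from the difference between two consumers' inverse demands, so this difference is independent of the purchases of a third consumer. We prove that this restriction alone determines inverse demand up to an affine map. Second, we find the affine maps that preserve Slutsky symmetry. Instruments are needed only to exclude those maps.

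The same restriction delivers inference. We test it together with the validity of the instrument, if there is one, and optimize the welfare loss over the demand systems that are not rejected. Coverage holds at every sample size and does not depend on the rank condition. We also prove consistency in nonparametric classes and a root-$n$ rate in parametric classes. These results include the case of no instrument.

The paper is related to two literatures. The first concerns nonparametric identification of demand. With unrestricted heterogeneity, even average welfare is in general only partially identified (Hausman and Newey, 2016). When demand is invertible in the unobservables, Brown and Matzkin (1998), Matzkin (2008), Blundell, Kristensen and Matzkin (2017), and Berry and Haile (2018) identify structural functions from observed exogenous variation. For differentiated products with $K$ endogenous prices, Berry and Haile (2014) use $2K$ instruments in their general model. The main results of Berry and Haile (2024), with micro data, and of Borusyak et al.\ (2026) use $K$ price instruments. Those models let prices enter separately from the demand shocks and are not nested with ours. Moon and Newey (2026) dispense with instruments in linear and random coefficient panel models. To our knowledge, neither our identified set nor the resulting instrument counts have been obtained before.

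Several ideas in this literature anticipate ours. Allen and Rehbeck (2019) use symmetry to identify utility indices of observed regressors. Frisch (1959) infers price elasticities from Engel curves under additivity, and Atkin et al.\ (2024) use Engel curves to measure welfare with incomplete price data. Ekeland, Heckman and Nesheim (2004) show that the identification failure of the linear-quadratic hedonic model is not generic.

The second literature concerns latent variables. The use of repeated measurements goes back to Kotlarski (1967). Hu and Schennach (2008) allow nonlinear measurements but require a known link between one of them and the latent variable. Saengkyongam et al.\ (2023) identify a nonlinear mixing function up to an affine map when an observed variable shifts the latent vector linearly and with full rank. Our shifts are unobserved. We recover them from the classical fact that Fisher information is constant in a location family. A related passage from equality of local metrics to an affine map appears in the preprint \emph{Visibility Patterns} (2026).

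Section \ref{sec.model} presents the model. Section \ref{sec.id} contains the identification results, and Section \ref{sec.cs} constructs the confidence bounds. Section \ref{sec.con} concludes. The Appendices treat a second specification of income effects and collect the proofs.

\section{Individual-Level Welfare with Endogenous Prices}\label{sec.model}

A market has prices $P\in\R^K$, with the price of the num\'eraire equal to one. We observe $J\geq3$ of its consumers. Consumer $j$ has income $I_j$ and an unobserved taste vector $W_j=\eta+\eps_j\in\R^K$, where $\eta$ is common to the market. She solves
\begin{equation}\label{eq.utility}
\max_{y_0,y}\ U(y_0+W_j\tr y,\,y)\qquad s.t.\quad y_0+P\tr y=I_j.
\end{equation}
Thus $W_j$ is a money value per unit of each good, as in the repackaging model discussed by Hanemann (1984). The choice $U(y_0,y)=y_0+U_0(y)$ gives the random quasilinear utility $y_0+U_0(y)+W_j\tr y$ of Feng and Lee (2024). A general $U$ allows income effects and arbitrary substitution patterns.

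Let $D(x,m)$ be the Marshallian demand of $U$ for the $K$ goods at prices $x$ and income $m$. At an interior solution, the purchases of consumer $j$ are
\begin{equation}\label{eq.demand}
Y_j=D(X_j,I_j),\qquad X_j=T-\eps_j,\qquad T=P-\eta.
\end{equation}
We call $X_j$ her effective price. The observables are $(P,Z,Y_1,I_1,\ldots,Y_J,I_J)$, where $Z$ is a vector of instruments. A constant $Z$ represents the absence of an instrument.

\subsection{Assumptions}

\begin{assum}\label{as.ind}
The shocks $\eps_1,\ldots,\eps_J$ are i.i.d.\ and jointly independent of $(P,\eta,Z,I_1,\ldots,I_J)$. Moreover, $\eta\perp Z$.
\end{assum}

This leaves the dependence among prices, incomes and the market shock unrestricted. Let $\eps$ denote a generic copy of $\eps_j$.

\begin{assum}\label{as.f}
i) $\eps$ has a density $f\in C^1(\R^K)$, and $\cE=\{f>0\}$ is connected. ii) Fisher information is finite, that is, $\sqrt f\in H^1(\R^K)$, and $\E e^{c|\eps|^2}<\infty$ for some $c>0$. iii) There is no $v\neq0$ such that $v\tr\nabla\log f$ is constant on a nonempty open subset of $\cE$.
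\end{assum}

The components of $\eps$ may be dependent, and its support may be bounded. Part iii) is a rank condition of the kind used by Matzkin (2008) and Berry and Haile (2018). It holds if $\log f$ is strictly concave on $\cE$. It also holds if $f$ is real analytic on $\cE$: otherwise $v\tr\nabla f=\lambda f$ on all of $\R^K$ for some $\lambda$, which is impossible for a density. Finite normal mixtures satisfy the whole assumption.

\begin{assum}\label{as.supp}
i) $\E e^{c(|P|+|\eta|)}<\infty$ for some $c>0$. ii) For a connected open set $\cT\subset\R^K$ and an open interval $\cI$, the vector $(T,I_1,\ldots,I_J)$ lies in $\cT\times\cI^J$ almost surely, and in each nonempty open subset of it with positive probability.
\end{assum}

The sets $\cT$ and $\cI$ can be arbitrarily small. All the variation in $T$ may come from the demand shock. Let $\cX=\cT-\cE$ be the connected open set of effective prices, and let
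\[
\Omega=\{(D(x,m),m):x\in\cX,\ m\in\cI\}.
\]

\begin{assum}\label{as.D}
i) $D$ is $C^2$ on $\cX\times\cI$, and each $D(\cdot,m)$ is injective with nonsingular Jacobian $\partial_xD$. ii) $\Omega$ is the interior of its closure. iii) The Slutsky matrix
\[
S=\partial_xD+(\partial_mD)D\tr
\]
is symmetric and negative definite on $\cX\times\cI$.
\end{assum}

By part i), there is a $C^2$ inverse demand $q:\Omega\to\cX$ with $q(Y_j,I_j)=X_j$. By part ii), $\Omega$ is the interior of the support of $(Y_1,I_1)$. We use utility maximization only through part iii). A \emph{structure} is a function $D$ and a distribution of $(P,\eta,Z,(I_j,\eps_j)_{j\leq J})$ satisfying Assumptions \ref{as.ind}--\ref{as.D}. Two structures are \emph{observationally equivalent} if they generate the same distribution of observables through \eqref{eq.demand}.

\subsection{The Welfare Loss}

Consider a consumer with purchases and income $(y,m)\in\Omega$, and a price change $\Delta$. Her effective price moves from $q(y,m)$ to $q(y,m)+\Delta$. As in Hausman (1981), her compensating variation is $\WL(y,m,\Delta)=e(1)-m$, where
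\begin{equation}\label{eq.ode}
\dot e(s)=\Delta\tr D\big(q(y,m)+s\Delta,\,e(s)\big),\qquad e(0)=m.
\end{equation}
We call $(y,m,\Delta)$ \emph{feasible} if the path $(q(y,m)+s\Delta,e(s))$ stays in $\cX\times\cI$ for $s\in[0,1]$. This excludes extrapolation beyond the effective prices present in the population. When $U_0(y)=\sum_k\theta_k\log y_k$, equation \eqref{eq.ode} gives $\sum_k\theta_k\log(1+\Delta_ky_k/\theta_k)$, the loss studied by Feng and Lee (2024).

\begin{remark}
Adding a constant to $q$ and subtracting it from $\eta$ changes neither the observables nor $\WL$. The location of $q$ is therefore a normalization.
\end{remark}

\section{Identification}\label{sec.id}

Section \ref{sec.third} identifies $q$ up to an affine map. Section \ref{sec.set} adds utility maximization and the instrument. Section \ref{sec.count} counts the instruments that are needed.

\subsection{A Third Consumer as an Instrument}\label{sec.third}

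For a candidate inverse demand $g$, define
\[
R(g)=\big(g(Y_j,I_j)-g(Y_1,I_1)\big)_{j=2}^{J-1},\qquad N=(Y_J,I_1,\ldots,I_J).
\]
The entries of $R(q)$ are $\eps_1-\eps_j$, so $R(q)\perp N$. Essentially no other function has this property.

\begin{thm}\label{thm.rigid}
Suppose Assumptions \ref{as.ind}--\ref{as.supp} and \ref{as.D}-i) hold. Let $g:\Omega\to\R^K$ be $C^1$, with each $g(\cdot,m)$ injective and with nonsingular Jacobian. Suppose $\E e^{c|R(g)|^2}<\infty$ for some $c>0$. Then $R(g)\perp N$ if and only if $g=Aq+b$ for a nonsingular matrix $A$ and a vector $b$.
\end{thm}

The restriction forces the distribution of $g(Y_j,I_j)$, at a given income, to differ across markets only by a translation. Hence the markets form a location family in two coordinate systems. The Fisher metric is Euclidean in both, so the change of coordinates is affine.

\subsection{The Identified Set}\label{sec.set}

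Define the linear spaces
\begin{align*}
\cA&=\{C\in\R^{K\times K}:\partial_xD(x,m)\,C\text{ is symmetric for all }(x,m)\in\cX\times\cI\},\\
\cL&=\text{the linear span of the support of }\E(P|Z)-\E P.
\end{align*}
The space $\cL$ consists of the directions in which the instrument moves mean prices. We refer to $\dim\cL$ as the number of instruments. It is at most one if $Z$ is binary. Our rank condition is
\begin{equation}\label{eq.rank}
C\in\cA\ \text{ and }\ C\cL=\{0\}\quad\Longrightarrow\quad C=0.
\end{equation}

\begin{thm}\label{thm.set}
Suppose Assumptions \ref{as.ind}--\ref{as.D} hold.
\begin{itemize}
\item[i)] The demand functions of observationally equivalent structures are exactly the functions $\widetilde D(x,m)=D((\Id+C)x+c,m)$, where $c\in\R^K$, $C\in\cA$, and
\begin{equation}\label{eq.set}
\Id+C\text{ is nonsingular},\quad S+\partial_xD\,C\text{ is negative definite},\quad \eta+CP\perp Z.
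\end{equation}
\item[ii)] Under \eqref{eq.rank}, $q$ is identified up to location, and $\WL(y,m,\Delta)$ is identified for every feasible $(y,m,\Delta)$. If $\cA=\{0\}$, the distribution of $(Y_j,I_j)_{j\leq3}$ alone suffices.
\item[iii)] Suppose $P=\pi(Z)+V$ with $(V,\eta)\perp Z$, $\partial_xD$ is bounded, and $S$ is uniformly negative definite. If \eqref{eq.rank} fails, then for every $(y,m)\in\Omega$ there are arbitrarily small $\Delta$ for which $\WL(y,m,\Delta)$ is not identified.
\end{itemize}
\end{thm}

The usual requirement $\cL=\R^K$ is what \eqref{eq.rank} would say if $\cA$ contained every matrix. In fact $\cA$ is usually very small. The income term $(\partial_mD)D\tr$ does not depend on the coordinates used for effective prices. Its antisymmetric part must cancel that of $\partial_xD$, and this can determine the coordinates completely.

\subsection{How Many Instruments Are Needed}\label{sec.count}

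We say that $D$ is \emph{affine along} a subspace $M$ if $\partial_x^2D(x,m)[u,v]=0$ for all $u,v\in M$ and all $(x,m)\in\cX\times\cI$. Let $\ell$ be the largest dimension of such a subspace.

A decomposition $\R^K=M_1\oplus M_2$ \emph{splits} a family of symmetric matrices if $u\tr Hv=0$ for all $u\in M_1$, $v\in M_2$ and all $H$ in the family. It is \emph{nontrivial} if both subspaces are nonzero. For the Jacobians of a quasilinear demand, a splitting means that, after a linear redefinition of goods, there are two groups with no cross-price effects between them. Equivalently, utility is locally additive across the groups. Price changes in $M_1$ leave the prices of the second group fixed.

\begin{thm}\label{thm.count}
Suppose Assumption \ref{as.D} holds.
\begin{itemize}
\item[i)] For $K\geq2$, the property $\cA=\{0\}$ is open and dense in the following sense. It persists under perturbations of $D$ that are small in $C^1$ on compact sets. If $D=-\nabla_xv/\partial_mv$ for a $C^3$ indirect utility $v$ with $\partial_mv>0$, there is $w\in C_c^\infty(\cX\times\cI)$ such that, for all small $\delta\neq0$, the demand generated by $v+\delta w$ satisfies Assumption \ref{as.D} and has $\cA=\{0\}$.
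\item[ii)] Suppose $D$ does not depend on income. Then \eqref{eq.rank} fails if and only if some decomposition with $\cL\subset M_1$ and $M_2\neq\{0\}$ splits $\{\partial_xD(x):x\in\cX\}$. In particular, if there is no nontrivial splitting, \eqref{eq.rank} is equivalent to $\cL\neq\{0\}$.
\item[iii)] For any $D$, let $L\geq\max\{1,\ell\}$. For Lebesgue-almost every $(\pi_1,\ldots,\pi_L)\in(\R^K)^L$, condition \eqref{eq.rank} holds whenever $\cL$ contains $\pi_1,\ldots,\pi_L$.
\end{itemize}
\end{thm}

In each example below, the formula describes the true demand. The researcher is not assumed to know it.

\begin{exm}[No instrument]
Let $K\geq2$ and consider the linear expenditure system $D_k(x,m)=\gamma_k+\beta_k(m-\gamma\tr x)/x_k$, with $\beta_k>0$ and $\gamma_k\neq0$ for all $k$. Then
\[
\partial_xD=-(m-\gamma\tr x)\diag(\beta_k/x_k^2)-(\beta_k/x_k)_{k\leq K}\,\gamma\tr.
\]
Since $m$ varies at fixed $x$, each term multiplied by $C\in\cA$ is symmetric. The first term gives $\beta_jC_{jk}/x_j^2=\beta_kC_{kj}/x_k^2$ on an open set, so $C$ is diagonal. The second gives $\beta_j\gamma_kC_{kk}/x_j=\beta_k\gamma_jC_{jj}/x_k$, so $C=0$.
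\end{exm}

\begin{exm}[One instrument]
For $U_0(y)=\sum_k\theta_k\log y_k$, we have $\partial_xD=-\diag(\theta_k/x_k^2)$, and $\cA$ is the space of diagonal matrices. Without an instrument, the identified set is exactly the parametric family of Feng and Lee (2024), with arbitrary positive weights. Thus quasilinearity, separability and the logarithmic form can all be learned from the data. A binary instrument that changes the mean of each price then identifies $\theta$.
\end{exm}

\begin{exm}[$K$ instruments]
For quadratic $U_0$, the matrix $\partial_xD$ is constant. Every subspace is part of a splitting, so \eqref{eq.rank} requires $\cL=\R^K$. Here $\ell=K$, and the bound in Theorem \ref{thm.count}-iii) is attained.
\end{exm}

\section{Confidence Bounds}\label{sec.cs}

Suppose we observe $n\geq2$ i.i.d.\ markets. Let $\cG$ be a class of $C^2$ functions from an open set containing $\Omega$ to $\R^K$. For $g\in\cG$, each $g(\cdot,m)$ is injective with nonsingular Jacobian, and its inverse $D_g$ has a symmetric Slutsky matrix. We assume that some member of $\cG$ equals $q$ on $\Omega$, after a location normalization. Define $\WL_g$ by \eqref{eq.ode} with $(g,D_g)$ in place of $(q,D)$.

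Write $\iota=\sqrt{-1}$ and let
\[
\Gamma_1(g)(a,b)=\E e^{\iota a\tr R(g)+\iota b\tr N}-\E e^{\iota a\tr R(g)}\,\E e^{\iota b\tr N}.
\]
Define $\Gamma_2(g)$ in the same way for the pair $(P-g(Y_1,I_1),Z)$. Let $\widehat\Gamma_l(g)$ be the sample analogues, and let $\|\cdot\|$ be the $L^2$ norm under the standard normal distribution of $(a,b)$. Then $\|\widehat\Gamma_l(g)\|^2$ is the Gaussian-kernel independence statistic of Gretton et al.\ (2005). Saengkyongam et al.\ (2022) invert it in instrumental variable models.

Let $c_l(g)$ be the $1-\alpha/2$ quantile of this statistic over all permutations of the observations on the second member of the pair. Set
\[
CS(1-\alpha)=\{g\in\cG:\|\widehat\Gamma_l(g)\|^2\leq c_l(g),\ l=1,2\}.
\]
As in Feng and Lee (2024), the bounds $\underline{\WL}$ and $\overline{\WL}$ are the infimum and supremum of $\WL_g$ over the confidence set. If $\WL_g$ is undefined for some member, we report $(-\infty,\infty)$. To measure their accuracy at a given $(y,m,\Delta)$, let
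\[
r_n=\sup_{g\in CS(1-\alpha)}|\WL_g-\WL|.
\]
Here an undefined $\WL_g$ counts as an infinite error, and $\sup\emptyset=0$. Probabilities involving suprema are outer probabilities if necessary.

\begin{thm}\label{thm.cs}
Suppose Assumptions \ref{as.ind}--\ref{as.D} hold.
\begin{itemize}
\item[i)] For every $n\geq2$,
\[
\Pr\big(\underline{\WL}\leq\WL\leq\overline{\WL}\text{ for all feasible }(y,m,\Delta)\big)\geq1-\alpha.
\]
\item[ii)] Suppose \eqref{eq.rank} holds, $\cX$ and $\Omega$ are bounded, and the restrictions of $\cG$ to $\Omega$ form a compact set of bounded functions in the supremum norm. Then $r_n\overset{p}{\to}0$ for each feasible $(y,m,\Delta)$.
\item[iii)] In addition, let $J\geq4$ and $\cG=\{g_\theta:\theta\in\Theta\}$, where $\Theta\subset\R^d$ is compact and convex and the true value $\theta_0$ is interior. Suppose $g_\theta(y,m)$ is $C^3$ on a neighborhood of $\Theta\times\overline\Omega$. Suppose also that no parameter is redundant: neither $g_\theta-g_{\theta_0}$ for $\theta\neq\theta_0$ nor $(\partial_\theta g_{\theta_0})v$ for $v\neq0$ is constant on $\Omega$. Then $r_n=O_p(n^{-1/2})$.
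\end{itemize}
\end{thm}

Global identification does not by itself imply a root-$n$ rate. For part iii), we prove that the derivative of the two independence restrictions is injective under the same condition \eqref{eq.rank}.

\section{Conclusion}\label{sec.con}

With three consumers per market, the endogeneity problem in a nonparametric demand system with additive taste shocks reduces to finding one matrix. Slutsky symmetry generically determines that matrix, and otherwise one instrument usually does. The resulting welfare bounds are valid in finite samples whether or not the matrix is identified.

These conclusions rest on an idiosyncratic taste distribution that is the same in every market. Feng and Lee (2024) do not need this restriction, and the first of our two tests checks an implication of it. We have not treated corner solutions or rates of convergence in nonparametric classes. The optimization over the confidence set is in general nonconvex, and its numerical performance remains to be studied.

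\appendix

\section{Another Specification of Income Effects}\label{appx.alt}

In \eqref{eq.utility}, a taste shock acts exactly like a price change. We now show that one instrument also suffices for the utility $U(y_0,y)+W_j\tr y$ of Brown and Matzkin (1998), where this is no longer true.

A structure in this appendix satisfies Assumptions \ref{as.ind}, \ref{as.f} and \ref{as.supp}-i), together with the following conditions. The price lies in a connected open set $\cP$ and has full support there. Conditional on $P$, Assumption \ref{as.supp}-ii) holds with $T=-\eta$ and fixed sets $\cT,\cI$. The function $U$ is $C^3$ on the open positive orthant, with Hessian negative definite along each budget hyperplane. The optimum is interior whenever $(P,-W_j,I_j)\in\cP\times\cX\times\cI$.

Put $q_p(y,m)=\nabla_y[U(m-p\tr y,y)]$, and let $\Omega_p$ be the set of pairs $(y,m)$ that arise at price $p$.

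\begin{prop}\label{prop.alt}
Suppose $\cL\neq\{0\}$ and, for each $p\in\cP$, the family $\{\partial_yq_p(y,m):(y,m)\in\Omega_p\}$ has no nontrivial splitting. Then each consumer's utility $U(y_0,y)+W_j\tr y$ is identified, up to an increasing affine transformation, on the set of bundles chosen in the population.
\end{prop}

\section{Proofs}

Throughout, $\chi(\omega)=\E e^{-\iota\omega\tr\eps}$, $r=\sqrt f$, and $G=\int\nabla r\nabla r\tr$. The matrix $G$ is positive definite, because a nonzero $L^2$ function cannot be constant in any direction.

\subsection{Proof of Theorem \ref{thm.rigid}}

Write $\mathbf I=(I_1,\ldots,I_{J-1})$ and $\boldsymbol\eps=(\eps_1,\ldots,\eps_{J-1})$.

\begin{lem}\label{lem.complete}
Let $\psi$ be bounded and continuous on $\cT\times\cI^{J-1}\times\cE^{J-1}$. If $\E[\psi(T,\mathbf I,\boldsymbol\eps)|N]$ equals a constant $c_0$, then $\E\psi(t,\mathbf m,\boldsymbol\eps)=c_0$ for all $(t,\mathbf m)\in\cT\times\cI^{J-1}$.
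\end{lem}

\begin{proof}
The function $\mu(t,\mathbf m)=\E\psi(t,\mathbf m,\boldsymbol\eps)-c_0$ is bounded and continuous. Both $\mathbf I$ and $T-\eps_J=q(Y_J,I_J)$ are functions of $N$. By Assumption \ref{as.ind}, for all $\omega$ and $\lambda$,
\[
0=\E\big[(\psi-c_0)e^{\iota\omega\tr(T-\eps_J)+\iota\lambda\tr\mathbf I}\big]
=\chi(\omega)\,\E\big[\mu(T,\mathbf I)e^{\iota\omega\tr T+\iota\lambda\tr\mathbf I}\big].
\]
The last expectation vanishes for small $\omega$, since $\chi(0)=1$. It is real analytic in $\omega$ by Assumption \ref{as.supp}-i), so it vanishes everywhere. Uniqueness of Fourier transforms gives $\mu(T,\mathbf I)=0$ almost surely. Continuity and Assumption \ref{as.supp}-ii) give $\mu\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rigid}]
If $g=Aq+b$, then $R(g)$ is a function of $\boldsymbol\eps$ and is independent of $N$. Conversely, suppose $R(g)\perp N$. Put $\phi(x,m)=g(D(x,m),m)$ and $R_0=g(Y_2,I_2)-g(Y_1,I_1)$. Applying Lemma \ref{lem.complete} to bounded continuous functions of $R_0$, we obtain
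\begin{equation}\label{eq.law}
\phi(t-\eps_2,m_2)-\phi(t-\eps_1,m_1)\overset{d}{=}R_0\qquad\text{for all }(t,m_1,m_2)\in\cT\times\cI^2.
\end{equation}
In Steps 1--3, fix $m$ and write $V_t=\phi(t-\eps,m)$.

\medskip\noindent\textit{Step 1. The distributions of $V_t$ form a location family.}
By \eqref{eq.law}, the difference of two independent copies of $V_t$ is integrable. Hence $h(t)=\E V_t$ exists, and Jensen's inequality gives
\begin{equation}\label{eq.subg}
\E e^{c|V_t-h(t)|^2}\leq\E e^{c|R_0|^2}<\infty.
\end{equation}
If $t_k\to t$, then $V_{t_k}\to V_t$ almost surely. Since $V_{t_k}-h(t_k)$ is tight, $h(t_k)$ is bounded. Uniform integrability then shows that $h$ is continuous.

Fix $u\in\R^K$ and let $F_t(z)=\E\exp\{zu\tr(V_t-h(t))\}$ for $z\in\mathbb C$. By \eqref{eq.subg}, $F_t$ is entire of order at most two and depends continuously on $t$, locally uniformly in $z$. By \eqref{eq.law},
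\[
F_t(z)F_t(-z)=\E e^{zu\tr R_0}.
\]
Thus the zeros of $F_t$ lie in a discrete set that does not depend on $t$, as in classical phase retrieval (Akutowicz, 1956). By Rouch\'e's theorem, the multiplicity at each point of this set is locally constant in $t$. It is constant because $\cT$ is connected. Hadamard's factorization theorem now gives $F_t=F_{t'}e^Q$, with $Q$ a polynomial of degree at most two. But $F_t(0)=1$, $F_t'(0)=0$ and $F_t''(0)=\E(u\tr R_0)^2/2$ for every $t$. Hence $F_t=F_{t'}$.

Since $u$ is arbitrary, the distribution of $V_t-h(t)$ does not depend on $t$. It has a density $p$, because $\phi(\cdot,m)$ is a $C^1$ diffeomorphism onto its image.

\medskip\noindent\textit{Step 2. The function $h$ is affine and nonsingular.}
Let $d_f(z)=\|\sqrt f(\cdot+z)-\sqrt f\|_{L^2}$, and define $d_p$ likewise. Hellinger distance is invariant under a diffeomorphism, so
\begin{equation}\label{eq.hell}
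d_f(t-t')=d_p(h(t)-h(t')).
\end{equation}
By Plancherel's theorem, $d_f(z)^2=\int|e^{\iota\omega\tr z}-1|^2|\widehat r(\omega)|^2d\omega$. Therefore $0<d_f(z)^2\leq z\tr Gz$ for $z\neq0$, and $d_f(z)^2/z\tr Gz\to1$ as $z\to0$. In particular, $h$ is injective. By invariance of domain, it is a homeomorphism onto an open set.

Let $\sigma^2=\int|v|^2p(v)dv$. Apply the Cauchy--Schwarz inequality to
\[
h(t)-h(t')=\int(v-h(t'))\{p(v-h(t))-p(v-h(t'))\}dv
\]
to get $|h(t)-h(t')|^2\leq d_f(t-t')^2\{4\sigma^2+2|h(t)-h(t')|^2\}$. Thus $h$ is locally Lipschitz. Its image has positive measure, so the area formula gives a point $t$ where $\partial h(t)$ exists and is nonsingular. At that point, \eqref{eq.hell} and Fatou's lemma yield, for every $v$,
\[
\int(\omega\tr\partial h(t)v)^2\big|\widehat{\sqrt p}(\omega)\big|^2d\omega
\leq\liminf_{\delta\to0}\delta^{-2}d_f(\delta v)^2=v\tr Gv.
\]
Hence $\sqrt p\in H^1$, and $d_p(z)^2/z\tr G_pz\to1$ for a positive definite $G_p$. By \eqref{eq.hell}, at every $t\in\cT$,
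\[
\lim_{t'\to t}\frac{(h(t')-h(t))\tr G_p(h(t')-h(t))}{(t'-t)\tr G(t'-t)}=1.
\]
In these two Euclidean norms, both $h$ and $h^{-1}$ have pointwise Lipschitz constant one. They are therefore $1$-Lipschitz on balls contained in their domains. So $h$ preserves distances near each point and is locally affine. By connectedness, $h(t)=At+b$ with $A$ nonsingular.

\medskip\noindent\textit{Step 3. The function $\phi(\cdot,m)$ is affine.}
Let $\bar\phi(x)=A^{-1}(\phi(x,m)-b)$, $\zeta(x)=\bar\phi(x)-x$ and $\kappa=|\det\partial\bar\phi|$. By Steps 1 and 2, $t-\bar\phi(t-\eps)$ has a density $\bar f$ that does not depend on $t$. A change of variables gives $f(t-x)=\kappa(x)\bar f(t-\bar\phi(x))$ almost everywhere on $\cT\times\cX$. Eliminating $\bar f$,
\[
\frac{f(z+\zeta(x))}{\kappa(x)}=\frac{f(z+\zeta(x'))}{\kappa(x')}
\qquad\text{if }z+\bar\phi(x)\in\cT\text{ and }z+\bar\phi(x')\in\cT.
\]
This holds almost everywhere on the indicated open set of $(x,x',z)$, and hence everywhere on it by continuity.

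Fix $x'\in\cX$. For $t$ in the nonempty open set $\cT\cap(x'+\cE)$, take $z=t-\bar\phi(x')$. Then, for $x$ near $x'$,
\[
\frac{f(t-x'+\zeta(x)-\zeta(x'))}{f(t-x')}=\frac{\kappa(x)}{\kappa(x')}.
\]
The derivative of the left side at $x=x'$ is $\nabla\log f(t-x')\tr\partial\zeta(x')$. The right side does not involve $t$. By Assumption \ref{as.f}-iii), every column of $\partial\zeta(x')$ is zero. Since $\cX$ is connected, $\zeta$ is constant.

\medskip\noindent\textit{Step 4. The affine map does not depend on income.}
We have shown that $\phi(x,m)=A(m)x+b(m)$ for some $A(m)$ and $b(m)$. Taking $m_1=m_2$ in \eqref{eq.law} shows that $\E R_0=0$. For general $m_1,m_2$, it then gives
\[
\{A(m_2)-A(m_1)\}(t-\E\eps)+b(m_2)-b(m_1)=0\qquad\text{for all }t\in\cT.
\]
Since $\cT$ is open, $A(\cdot)$ and $b(\cdot)$ are constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm.set}}

\noindent\textbf{Part i).} An observationally equivalent structure has the same set $\Omega$. Its inverse demand $\widetilde q$ satisfies $R(\widetilde q)\perp N$ and the moment condition in Theorem \ref{thm.rigid}, because both are properties of the distribution of observables. Hence $\widetilde q=Aq+b$. With $C=A^{-1}-\Id$ and $c=-A^{-1}b$, its demand has the stated form. At corresponding points, its Slutsky matrix is
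\begin{equation}\label{eq.Stilde}
\widetilde S=\partial_xD\,(\Id+C)+(\partial_mD)D\tr=S+\partial_xD\,C.
\end{equation}
This proves that $C\in\cA$ and gives the first two conditions in \eqref{eq.set}.

Next, the residual $P-\widetilde q(Y_1,I_1)=A(\eta+CP+\eps_1)-b$ is independent of $Z$. For any bounded $\psi$ with $\E\psi(Z)=0$, we therefore have $\chi(-\omega)\,\E[\psi(Z)e^{\iota\omega\tr(\eta+CP)}]=0$. The expectation vanishes near zero and is analytic in $\omega$. Thus $\eta+CP\perp Z$.

Conversely, take such $C$ and $c$, and put $A=(\Id+C)^{-1}$. Define
\[
\widetilde\eps_j=A\eps_j,\qquad\widetilde\eta=A(\eta+CP+c),\qquad\text{so that}\quad\widetilde T=P-\widetilde\eta=A(T-c).
\]
Then $\widetilde D(\widetilde T-\widetilde\eps_j,I_j)=Y_j$. Assumptions \ref{as.f}, \ref{as.supp} and \ref{as.D}-i), ii) are preserved by this affine change. Assumptions \ref{as.ind} and \ref{as.D}-iii) follow from \eqref{eq.set} and \eqref{eq.Stilde}.

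\medskip\noindent\textbf{Part ii).} Both $\eta$ and $\eta+CP$ are independent of $Z$. Hence $C\{\E(P|Z)-\E P\}=0$, that is, $C\cL=\{0\}$. Under \eqref{eq.rank}, $C=0$. The proof that $C\in\cA$ requires only three consumers and uses neither $P$ nor $Z$.

\medskip\noindent\textbf{Part iii).} Take $C\in\cA\setminus\{0\}$ with $C\cL=\{0\}$. Then $C\pi(Z)$ is constant, so $\eta+CP\perp Z$. After scaling $C$ down, the other conditions in \eqref{eq.set} hold as well. By \eqref{eq.ode},
\[
\WL(y,m,\delta\Delta)=\delta\Delta\tr y+\tfrac12\delta^2\Delta\tr S\Delta+o(\delta^2).
\]
The same expansion holds for the alternative structure with $\widetilde S$. Since $\widetilde S-S=\partial_xD\,C$ is symmetric and nonzero, the two losses differ for some $\Delta$ and all small $\delta\neq0$.\qed

\subsection{Proof of Theorem \ref{thm.count}}

\noindent\textbf{Part i).} The space $\cA$ is the solution set of linear equations in $K^2$ unknowns. If it is zero, finitely many points $(x,m)$ already give a system of full rank. This proves openness.

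For density, write $v_m=\partial_mv$. Roy's identity gives
\[
v_m^2\,\partial_xD=-v_m\nabla_x^2v+\nabla_xv(\nabla_xv_m)\tr=:M[v].
\]
Choose four distinct points in $\cX\times\cI$. The derivatives of $w$ up to order two can be prescribed freely at these points. We can thus choose $w\in C_c^\infty$ so that $M[v+w]$ takes the values
\[
\Id,\qquad\diag(1,\ldots,K),\qquad\mathbf e_1\mathbf 1\tr,\qquad\mathbf e_2\mathbf 1\tr,
\]
where $\mathbf e_k$ is the $k$th unit vector and $\mathbf 1$ is the vector of ones. Suppose all four matrices times $C$ are symmetric. The first two make $C$ diagonal. The third gives $C_{kk}=0$ for $k\neq1$, and the fourth gives $C_{11}=0$.

Some maximal minor of the corresponding linear system for $v+\delta w$ is therefore a polynomial in $\delta$ that is nonzero at $\delta=1$. It has finitely many roots, so $\cA=\{0\}$ for small $\delta\neq0$.

It remains to check Assumption \ref{as.D} for the perturbed demand $D_\delta$. Slutsky symmetry follows from Roy's identity. Negative definiteness follows by continuity, because $w$ has compact support. For small $\delta$, the map $x\mapsto q(D_\delta(x,m),m)$ differs from the identity by a map with compact support in $\cX$ and Lipschitz constant below one. It is thus a diffeomorphism of $\cX$. Hence $D_\delta$ is invertible and $\Omega$ is unchanged.

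\medskip\noindent\textbf{Part ii).} Here $H(x)=-\partial_xD(x)$ is symmetric and positive definite. Any $C\in\cA$ is self-adjoint for the inner product defined by $H(x)$. Thus $\R^K=\ker C\oplus\ran C$. For $u\in\ker C$, we have $u\tr H(x)Cv=(Cu)\tr H(x)v=0$, so this decomposition splits the family. If $C\neq0$ and $C\cL=\{0\}$, it has the required properties.

Conversely, given the splitting, let $C$ be the projection onto $M_2$ along $M_1$. Then $H(x)C=C\tr H(x)C$ is symmetric, $C\neq0$, and $C\cL=\{0\}$.

\medskip\noindent\textbf{Part iii).} Write $F(u,v)=\partial_x^2D(x,m)[u,v]$. All statements about $F$ hold at every $(x,m)$. For $C\in\cA$, differentiating the symmetry condition gives $a\tr F(Cb,v)=b\tr F(Ca,v)$. So, for $C_1,C_2\in\cA$, the form $a\tr F(C_1b,C_2c)$ is symmetric in $(a,b)$ and in $(a,c)$. It is then symmetric in $(b,c)$ as well. A similar calculation underlies the center of a higher degree form in Harrison (1975). We conclude that
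\begin{equation}\label{eq.flat}
C_1\pi=0\quad\Longrightarrow\quad F(C_1b,C_2\pi)=F(C_1\pi,C_2b)=0\quad\text{for all }b.
\end{equation}

Let $s=\max_\pi\dim(\cA\pi)$, and call $\pi$ regular if it attains the maximum. Almost every $\pi$ is regular. Put $\cN(\pi)=\{C\in\cA:C\pi=0\}$, and let $\cR(\pi)$ be the span of the ranges of its members.

We claim that $\cR(\pi)\subset\cA\pi$ for regular $\pi$. This is a standard argument for locally linearly dependent operators; see Bre\v{s}ar and \v{S}emrl (1999). Choose a basis $C_1\pi,\ldots,C_s\pi$ of $\cA\pi$. If $C\in\cN(\pi)$ and $Cb\notin\cA\pi$, then the vectors $C_j(\pi+\delta b)$ and $C(\pi+\delta b)=\delta Cb$ are independent for small $\delta\neq0$. This contradicts the definition of $s$. With \eqref{eq.flat}, we have for regular $\pi$
\begin{equation}\label{eq.flat2}
\cR(\pi)\subset\cA\pi,\qquad F(\cR(\pi),\cA\pi)=\{0\}.
\end{equation}

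If $s=\dim\cA$, then $\cN(\pi_1)=\{0\}$ for every regular $\pi_1$, and we are done. Otherwise, fix a regular $\pi^*$ and a nonzero $C^*\in\cN(\pi^*)$. Let $M$ be the value of $\partial_xD$ at a fixed point. The matrix $MC^*$ is symmetric and nonzero. So almost every $\pi_1$ is regular and satisfies $\pi_1\tr MC^*\pi_1\neq0$.

For such a $\pi_1$, let $u=C^*\pi_1\in\cA\pi_1\cap\cR(\pi^*)$. Applying \eqref{eq.flat2} to $\pi_1$ and to $\pi^*$ shows that $D$ is affine along $\cR(\pi_1)+\R u$. Moreover, $u\notin\cR(\pi_1)$, because $\pi_1\tr MCb=b\tr MC\pi_1=0$ for $C\in\cN(\pi_1)$, whereas $\pi_1\tr Mu\neq0$. It follows that $\dim\cR(\pi_1)\leq\ell-1$.

Finally, let $C\in\cN(\pi_1)$ and let $b$ be orthogonal to $M\cR(\pi_1)$. Then $a\tr MCb=b\tr MCa=0$ for all $a$, so $Cb=0$. All members of $\cN(\pi_1)$ thus vanish on one subspace of codimension at most $\ell-1$. For almost every $\pi_2,\ldots,\pi_L$, these vectors together with that subspace span $\R^K$. This proves \eqref{eq.rank}.\qed

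\subsection{Proof of Theorem \ref{thm.cs}}

Let $\Gamma=(\Gamma_1,\Gamma_2)$, $\widehat\Gamma=(\widehat\Gamma_1,\widehat\Gamma_2)$ and $\delta(g)=\min_c\sup_\Omega|g-q-c|$. We first prove two lemmas.

\begin{lem}\label{lem.wl}
For each feasible $(y,m,\Delta)$, there are $\delta_0,B>0$ such that $\WL_g$ exists and $|\WL_g-\WL|\leq B\delta(g)$ whenever $g\in\cG$ and $\delta(g)\leq\delta_0$.
\end{lem}

\begin{proof}
Adding a constant to $g$ does not change $\WL_g$, so suppose $\sup_\Omega|g-q|=\delta(g)=\delta$. Choose $\rho>0$ so that the closed $2\rho$-neighborhood of the true path in \eqref{eq.ode} lies in $\cX\times\cI$. Let $\delta\leq\rho$, and let $(x,e)$ be within $\rho$ of the path.

The map $x'\mapsto x+x'-g(D(x',e),e)$ sends the closed $\delta$-ball around $x$ into itself. By Brouwer's theorem it has a fixed point $x'$, and then $D_g(x,e)=D(x',e)$. Thus $D_g$ is defined on the $\rho$-neighborhood and is within a constant times $\delta$ of $D$ there. The initial effective prices differ by at most $\delta$. For small $\delta$, Gronwall's inequality shows that the path for $g$ stays in this neighborhood on $[0,1]$ and gives the bound.
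\end{proof}

\begin{lem}\label{lem.der}
Under the conditions of Theorem \ref{thm.cs}-iii), the derivative of $\theta\mapsto\Gamma(g_\theta)$ at $\theta_0$ is injective.
\end{lem}

\begin{proof}
Suppose the derivative in direction $v$ is zero. Put $\dot g=(\partial_\theta g_{\theta_0})v$ and $k(x,m)=\dot g(D(x,m),m)$, which is bounded and $C^2$. Since $\cE$ is bounded and $\cT$ is open, $t-\overline\cE$ is a compact subset of $\cX$ for every $t\in\cT$.

\medskip\noindent\textit{Step 1.} Take $\omega_1+\omega_2+\omega_3=0$. Because $J\geq4$, the sum $\sum_{j\leq3}\omega_j\tr g(Y_j,I_j)$ is a linear function of $R(g)$. At $g=q$ it equals $-\sum_{j\leq3}\omega_j\tr\eps_j$. The vanishing derivative of $\Gamma_1$ says that
\[
\Big\{\sum_{j\leq3}\omega_j\tr k(T-\eps_j,I_j)\Big\}\exp\Big\{-\iota\sum_{j\leq3}\omega_j\tr\eps_j\Big\}
\]
is mean independent of $N$. Fix $(t_0,m_0)$ and, for small $\omega$, define
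\[
\nu(\omega;t,m)=\chi(\omega)^{-1}\E\big[\omega\tr\{k(t-\eps,m)-k(t_0-\eps,m_0)\}e^{-\iota\omega\tr\eps}\big].
\]
Lemma \ref{lem.complete} gives $\nu(\omega_1;t,m_1)+\nu(\omega_2;t,m_2)+\nu(-\omega_1-\omega_2;t,m_3)=0$. Differentiating in $\omega_1$ and in $\omega_2$ shows that $\nabla_\omega\nu(\omega_1;t,m_1)=\nabla_\omega\nu(\omega_2;t,m_2)$. Hence $\nu(\omega;t,m)=\omega\tr a(t)$, where
\begin{equation}\label{eq.a}
a(t)=\E k(t-\eps,m)-\E k(t_0-\eps,m_0)
\end{equation}
is $C^2$ and does not depend on $m$.

Consider the compactly supported $C^1$ vector field
\[
e\mapsto f(e)\{k(t-e,m)-k(t_0-e,m_0)-a(t)\}.
\]
We have shown that the Fourier transform of its divergence vanishes near zero. The transform is entire, so the divergence is zero. Differentiate this identity in the $l$th coordinate of $t$, and write $b=\partial_lk(\cdot,m)$ and $\beta=\partial_la$. We get
\begin{equation}\label{eq.div}
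\nabla\log f(t-x)\tr\{b(x)-\beta(t)\}=\dv b(x)\qquad\text{for }t\in\cT,\ t-x\in\cE.
\end{equation}

\medskip\noindent\textit{Step 2.} For $t,t'\in\cT$, the function $w(x)=r(t-x)r(t'-x)$ belongs to $W^{1,1}$ and has compact support in $\cX$. By \eqref{eq.div}, almost everywhere,
\[
\dv(wb)=-r(t'-x)\nabla r(t-x)\tr\beta(t)-r(t-x)\nabla r(t'-x)\tr\beta(t').
\]
Let $\varrho(z)=\int r(e+z)r(e)de$. This function is even and $C^2$, with $\nabla^2\varrho(0)=-G$. Integrating the last display gives
\[
\nabla\varrho(t-t')\tr\{\beta(t)-\beta(t')\}=0.
\]
Letting $t'\to t$ along a line yields $z\tr G\,\partial\beta(t)z=0$ for every $z$. Thus $\partial_p\partial_l(Ga)_j$ is antisymmetric in $(j,p)$ and symmetric in $(p,l)$. Such an array is zero, so $a$ is affine, with slope $C$, say.

Now $\beta=C\mathbf e_l$ is constant. By \eqref{eq.div} and Assumption \ref{as.f}-iii), $b(x)=C\mathbf e_l$ for every $x$. So $k(x,m)=Cx+c(m)$, and $c(m)$ is constant by \eqref{eq.a}. We have proved that $\dot g=Cq+c$.

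\medskip\noindent\textit{Step 3.} At $(y,m)$, the Slutsky matrix of $g_\theta$ is $(\partial_yg_\theta)^{-1}\{\Id-(\partial_mg_\theta)y\tr\}$. It is symmetric for all $\theta$. Since $\dot g=Cq+c$, its derivative in direction $v$ is $-\partial_xD\,C$. Hence $C\in\cA$.

The vanishing derivative of $\Gamma_2$ says that $\omega\tr(CX_1+c)e^{\iota\omega\tr W_1}$ is mean independent of $Z$ for every $\omega$. Differentiating at $\omega=0$ shows that the same holds for $CX_1$. Since $\E(X_1|Z)-\E X_1=\E(P|Z)-\E P$, we get $C\cL=\{0\}$. By \eqref{eq.rank}, $C=0$. Then $\dot g$ is constant, so $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cs}]
\textbf{Part i).} At $g=q$, both pairs are independent. Each permutation test rejects with probability at most $\alpha/2$. If neither rejects, all the stated inequalities hold.

\medskip\noindent\textbf{Part ii).} For centered vectors $u,v\in\mathbb C^n$ and a uniformly random permutation $\sigma$,
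\[
\E\Big|\sum_iu_iv_{\sigma(i)}\Big|^2=\frac{|u|^2|v|^2}{n-1}.
\]
The centered vectors of exponentials in $\widehat\Gamma_l$ have squared norm at most $n$. So the permutation mean of $\|\widehat\Gamma_l(g)\|^2$ is at most $1/(n-1)$. By Markov's inequality, $c_l(g)\leq2/\{\alpha(n-1)\}$, and therefore
\begin{equation}\label{eq.crit}
\|\widehat\Gamma(g)\|^2\leq\frac{4}{\alpha(n-1)}\qquad\text{for all }g\in CS(1-\alpha).
\end{equation}

For fixed $g$, $\E\|\widehat\Gamma(g)-\Gamma(g)\|^2=O(1/n)$. Both $\widehat\Gamma$ and $\Gamma$ are Lipschitz in the supremum norm on $\Omega$, with a nonrandom constant that does not depend on $n$. Compactness gives $\sup_{\cG}\|\widehat\Gamma-\Gamma\|\overset{p}{\to}0$.

If $\Gamma(g)=0$, Theorem \ref{thm.rigid} gives $g=Aq+b$. As in the proof of Theorem \ref{thm.set}, $C=A^{-1}-\Id$ belongs to $\cA$ and annihilates $\cL$. Hence $\delta(g)=0$. By compactness, $\|\Gamma\|$ is bounded away from zero on $\{g:\delta(g)\geq\delta_1\}$ for each $\delta_1>0$. With \eqref{eq.crit}, this gives $\sup_{g\in CS(1-\alpha)}\delta(g)\overset{p}{\to}0$. Lemma \ref{lem.wl} completes this part.

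\medskip\noindent\textbf{Part iii).} The map $\theta\mapsto\Gamma(g_\theta)$ is $C^1$ and vanishes only at $\theta_0$. By Lemma \ref{lem.der} and compactness, $\|\Gamma(g_\theta)\|\geq c|\theta-\theta_0|$ on $\Theta$ for some $c>0$.

The first two derivatives of $g_\theta$ in $\theta$ are bounded on $\Theta\times\Omega$. The uniform convergence argument in part ii) therefore also gives $\sup_\theta\|\partial_\theta\widehat\Gamma(g_\theta)-\partial_\theta\Gamma(g_\theta)\|\overset{p}{\to}0$. Since $\Theta$ is convex, uniformly in $\theta$,
\[
c|\theta-\theta_0|\leq\|\widehat\Gamma(g_\theta)\|+\|\widehat\Gamma(g_{\theta_0})\|+o_p(1)|\theta-\theta_0|.
\]
The second term on the right is $O_p(n^{-1/2})$, and \eqref{eq.crit} bounds the first on the confidence set. Hence $|\theta-\theta_0|=O_p(n^{-1/2})$ uniformly on that set. The same holds for $\delta(g_\theta)$, and Lemma \ref{lem.wl} gives the result.
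\end{proof}

\subsection{Proof of Proposition \ref{prop.alt}}

The first-order condition is $q_P(Y_j,I_j)=-\eta-\eps_j$. By strict concavity, $q_p(\cdot,m)$ is injective, and its Jacobian is negative definite. Let $\widetilde U$ belong to an observationally equivalent structure. Applying Theorem \ref{thm.rigid} conditional on $P=p$ gives $\widetilde q_p=A(p)q_p+c(p)$ on $\Omega_p$, for $p$ in a set of probability one. This set is dense in $\cP$.

Both $H=\partial_yq_p$ and $A(p)H$ are symmetric. So $A(p)\tr$ is self-adjoint for the inner product defined by $-H$ and has a real eigenvalue $a(p)$. As in the proof of Theorem \ref{thm.count}-ii), the kernel and range of $A(p)\tr-a(p)\Id$ split the family of matrices $H$. The kernel is nonzero, so $A(p)=a(p)\Id$. Negative definiteness gives $a(p)>0$. Conditional on $P=p$, the difference $\widetilde\eps_1-\widetilde\eps_2$ has the distribution of $a(p)(\eps_1-\eps_2)$. By Assumption \ref{as.ind}, $a(p)$ equals a constant $a$ almost surely.

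Let $u=\widetilde U-aU$. By continuity, for every $p\in\cP$,
\[
\nabla_yu(y_0,y)-p\,\partial_{y_0}u(y_0,y)=c(p)
\]
at all bundles chosen at price $p$. Such a bundle is also chosen at every nearby price, with nearby income and tastes. So $c$ is locally affine with slope $-\partial_{y_0}u(y_0,y)\,\Id$. Since $\cP$ is connected, $c(p)=b-\lambda p$ for a vector $b$ and a scalar $\lambda$. It follows that $\partial_{y_0}u=\lambda$ and $\nabla_yu=b$ on the connected open set of chosen bundles.

The taste vector that the alternative structure assigns to consumer $j$ is $\widetilde W_j=-\widetilde q_P(Y_j,I_j)=aW_j+\lambda P-b$. Both $W_j$ and $\widetilde W_j$ are independent of $Z$, and $\cL\neq\{0\}$. Hence $\lambda=0$, and $\widetilde U+\widetilde W_j\tr y$ equals $a(U+W_j\tr y)$ plus a constant.\qed

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Akutowicz, E. J. (1956). On the determination of the phase of a Fourier integral, I. \emph{Transactions of the American Mathematical Society} 83.

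Allen, R. and J. Rehbeck (2019). Identification with additively separable heterogeneity. \emph{Econometrica} 87.

Atkin, D., B. Faber, T. Fally and M. Gonzalez-Navarro (2024). Measuring welfare and inequality with incomplete price information. \emph{Quarterly Journal of Economics} 139.

Berry, S. T. and P. A. Haile (2014). Identification in differentiated products markets using market level data. \emph{Econometrica} 82.

Berry, S. T. and P. A. Haile (2018). Identification of nonparametric simultaneous equations models with a residual index structure. \emph{Econometrica} 86.

Berry, S. T. and P. A. Haile (2024). Nonparametric identification of differentiated products demand using micro data. \emph{Econometrica} 92.

Blundell, R., D. Kristensen and R. Matzkin (2017). Individual counterfactuals with multidimensional unobserved heterogeneity. Cemmap working paper.

Borusyak, K., J. Chen, P. Hull and L. Lei (2026). Nonparametric identification of demand without exogenous product characteristics. arXiv:2512.23211.

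Bre\v{s}ar, M. and P. \v{S}emrl (1999). On locally linearly dependent operators and derivations. \emph{Transactions of the American Mathematical Society} 351.

Brown, D. J. and C. Calsamiglia (2007). The nonparametric approach to applied welfare analysis. \emph{Economic Theory} 31.

Brown, D. J. and R. L. Matzkin (1998). Estimation of nonparametric functions in simultaneous equations models, with an application to consumer demand. Cowles Foundation Discussion Paper 1175.

Chatterjee, S. (2021). A new coefficient of correlation. \emph{Journal of the American Statistical Association} 116.

Ekeland, I., J. J. Heckman and L. Nesheim (2004). Identification and estimation of hedonic models. \emph{Journal of Political Economy} 112.

Feng, J. and S. Lee (2024). Individual welfare analysis: Random quasilinear utility, independence, and confidence bounds. arXiv:2304.01921, version of November 2024.

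Frisch, R. (1959). A complete scheme for computing all direct and cross demand elasticities in a model with many sectors. \emph{Econometrica} 27.

Gretton, A., O. Bousquet, A. Smola and B. Sch\"olkopf (2005). Measuring statistical dependence with Hilbert--Schmidt norms. \emph{Algorithmic Learning Theory}.

Hanemann, W. M. (1984). Discrete/continuous models of consumer demand. \emph{Econometrica} 52.

Harrison, D. K. (1975). A Grothendieck ring of higher degree forms. \emph{Journal of Algebra} 35.

Hausman, J. A. (1981). Exact consumer's surplus and deadweight loss. \emph{American Economic Review} 71.

Hausman, J. A. and W. K. Newey (2016). Individual heterogeneity and average welfare. \emph{Econometrica} 84.

Hu, Y. and S. M. Schennach (2008). Instrumental variable treatment of nonclassical measurement error models. \emph{Econometrica} 76.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \emph{Pacific Journal of Mathematics} 20.

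Matzkin, R. L. (2008). Identification in nonparametric simultaneous equations models. \emph{Econometrica} 76.

Moon, S. and W. K. Newey (2026). Panel data estimation of individual demand in markets with many consumers. arXiv:2606.11047.

Saengkyongam, S., L. Henckel, N. Pfister and J. Peters (2022). Exploiting independent instruments: Identification and distribution generalization. arXiv:2202.01864.

Saengkyongam, S., E. Rosenfeld, P. Ravikumar, N. Pfister and J. Peters (2023). Identifying representations for intervention extrapolation. arXiv:2310.04295.

\emph{Visibility Patterns as a Source of Identifiability in Causal Representation Learning} (2026). arXiv:2612.37461, Appendix A.2.
\par}

\end{document}
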